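# Finitary Corecursion without Preservation of Monomorphisms

Claude

*Autonomous unpublished manuscript*

### The Locally Finite Fixpoint of an Arbitrary Finitary Functor

**Abstract.** The locally finite fixpoint (LFF) of Milius, Pattinson and Wißmann is the colimit of all coalgebras with a finitely generated carrier. Its theory has so far required a finitary functor that preserves non-empty monomorphisms. We determine how far this requirement can be removed. For *every* finitary endofunctor of a locally finitely presentable category, we prove that the LFF is a fixpoint, the final locally finitely generated coalgebra, and the initial algebra solving finitely generated equations with finitely presentable parameters. In general it is neither a subcoalgebra of the final coalgebra nor fg-iterative. Our main result characterizes the base categories on which the entire theorem holds for all finitary functors: they are those with *finite witnesses*, a condition of Mittag-Leffler type. Finitely-sorted sets satisfy it, while posets, graphs and abelian groups do not. The modules over a left Noetherian ring satisfy it iff the ring is left pure semisimple.

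## 1 Introduction

A semantic domain for finite systems should contain the behaviour of each such system and identify exactly the equivalent states. It should also support definitions by finite systems of recursive equations. For coalgebras of a finitary functor $H$ on a locally finitely presentable category, Milius, Pattinson and Wißmann [10] proposed the *locally finite fixpoint* $\vartheta H$. They proved that it is a fixpoint of $H$, a subcoalgebra of the final coalgebra, the final locally finitely generated coalgebra and the initial fg-iterative algebra, provided that $H$ preserves monomorphisms. Their journal version [11] weakens the hypothesis to preservation of non-empty monomorphisms, which covers all finitary set functors.

Beyond sets the hypothesis is a real restriction. It fails for the functor of finitely generated down-sets on posets, for tensoring with a non-flat module, and for some functors on two-sorted sets. The existing proofs use it to equip images of homomorphisms with a coalgebra structure. We avoid this step by working with *specifications*, which prescribe transitions on generators without requiring that they respect the relations. This gives three results.

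1. With no hypothesis beyond finitarity, $\vartheta H$ is a fixpoint and has a universal property both as a coalgebra and as an algebra (Theorems 3.5, 3.6 and 3.8).
2. The entire theorem of [10, 11] holds for every functor with a *finite model property* for specifications (Theorem 3.11). This property is strictly weaker than preservation of non-empty monomorphisms.
3. The entire theorem holds for all finitary endofunctors of a category if and only if the category has *finite witnesses* (Theorem 4.2). On every other locally finitely presentable category we construct a finitary functor whose LFF is not a subcoalgebra of the final coalgebra.

Section 5 decides the condition for a number of categories. It also shows that $\vartheta H$ need not be fg-iterative, so the restriction on parameters in Theorem 3.8 cannot be dropped.

**Related Work.** The LFF is modelled on the rational fixpoint of Adámek, Milius and Velebil [2]. The coalgebras on coproducts used in Theorem 3.6 and Lemma 3.7 come from [2, 10]. Urbat [14] treats both fixpoints in one framework. Later accounts of the LFF [8, 9] retain the hypothesis of [11], which is the weakest one known to us.

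Adámek, Milius, Sousa and Wißmann [1] study when preservation of monomorphisms can be dropped from a different result, a criterion for finitarity. Their strictly lfp categories have finite witnesses. One of their counterexamples, like ours, defines a functor by testing for the existence of morphisms. Our condition on the base category adapts two ideas from module theory: the Mittag-Leffler modules of Raynaud and Gruson [13] and free realizations of positive primitive formulas (see [12]).

Three technical proofs are deferred to the appendix.

## 2 Preliminaries and Notation

**Locally finitely presentable categories.** We use the following facts about a locally finitely presentable (lfp) category $\mathcal C$; see [3, Chapter 1].

- It has (strong epi, mono)-factorizations. We write $\twoheadrightarrow$ for strong epis.
- The finitely generated (fg) objects are the strong quotients of the finitely presentable (fp) ones. They form an essentially small class, closed under finite colimits and strong quotients.
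- Every object $X$ is the filtered colimit of all morphisms $K\to X$ with $K$ fp. A morphism $f$ is monic (invertible) iff $\mathcal C(K,f)$ is injective (bijective) for every fp object $K$.

A morphism from an fp object into a filtered colimit factors through some stage, and two such factorizations agree at a later stage. An object is *subterminal* if any two parallel morphisms into it are equal. A monomorphism is *non-empty* if its domain is not a strict initial object.

**Coalgebras.** Let $H\colon\mathcal C\to\mathcal C$ be finitary. Colimits of $H$-coalgebras are formed in $\mathcal C$. The final coalgebra $(\nu H,\tau)$ exists, and $x^\dagger$ denotes the homomorphism from $(X,x)$ into it. A *subcoalgebra* is a homomorphism that is monic in $\mathcal C$. An *fg coalgebra* is one with an fg carrier, and similarly for fp.

A coalgebra is *locally finitely generated* (lfg) if it is a filtered colimit of fg coalgebras. It is *fg-covered* if every morphism into it from an fg object factors through a homomorphism from an fg coalgebra. The second notion serves as the definition of lfg in [10], where the two are shown to agree for mono-preserving functors. We need to keep them apart.

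**Iterative algebras.** An *equation morphism* in an algebra $\alpha\colon HA\to A$ is a morphism $e\colon X\to HX+A$. A *solution* is a morphism $s\colon X\to A$ with $s=[\alpha\cdot Hs,\mathrm{id}]\cdot e$. The algebra is *fg-iterative* if every $e$ with $X$ fg has a unique solution. In $(\nu H,\tau^{-1})$ every equation morphism has a unique solution, whatever $X$ is [7].

**The locally finite fixpoint.** The fg coalgebras are closed under finite colimits, so they form an essentially small filtered diagram. We write $(\vartheta H,\ell)$ for its colimit, $\mathsf{in}_Y\colon Y\to\vartheta H$ for the injections, and $\iota=\ell^\dagger\colon\vartheta H\to\nu H$. The colimit of all fp coalgebras is the rational fixpoint $\varrho H$. The theorem of [10, 11] states that if $H$ preserves non-empty monos, then:

- **(L1)** $\ell$ is invertible;
- **(L2)** $\vartheta H$ is the final lfg coalgebra;
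- **(L3)** $\iota$ is monic, so $\vartheta H$ is a subcoalgebra of $\nu H$;
- **(L4)** $\vartheta H$ is the final fg-covered coalgebra;
- **(L5)** $(\vartheta H,\ell^{-1})$ is the initial fg-iterative algebra.

Our proofs do not rely on this theorem.

## 3 The Locally Finite Fixpoint of a Finitary Functor

**Assumption 3.1.** From here on, $\mathcal C$ is an lfp category and $H\colon\mathcal C\to\mathcal C$ is finitary. Nothing else is assumed.

**Definition 3.2.** A *specification* $(r,p)$ consists of a strong epi $r\colon P\twoheadrightarrow I$ with $P$ fp and a morphism $p\colon P\to HI$. A *model* of it in a coalgebra $(X,x)$ is a morphism $m\colon I\to X$ with
$$x\cdot m\cdot r=Hm\cdot p .$$

A model followed by a homomorphism is again a model. If $(Y,y)$ is an fg coalgebra and $r\colon P\twoheadrightarrow Y$ has an fp domain, then the models of $(r,y\cdot r)$ are exactly the homomorphisms out of $(Y,y)$.

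**Lemma 3.3.** *Let $(r,p)$ be a specification. Then $I$ is the directed colimit of those fp strong quotients of $P$ through which $r$ factors. Hence there are $r_1\colon P\twoheadrightarrow P_1$ with $P_1$ fp, $q\colon P_1\twoheadrightarrow I$ and $p_1\colon P\to HP_1$ such that $r=q\cdot r_1$ and $p=Hq\cdot p_1$.*

The proof is in the appendix. Note that if $m$ is a model of $(r,p)$, then $m\cdot q$ is a model of $(r_1,p_1)$.

**Lemma 3.4.** *The coequalizer $c\colon X\to X'$ of two models $m,m'$ of a specification in $(X,x)$ is a homomorphism for some coalgebra structure on $X'$. In particular, a specification has at most one model in $\nu H$.*

*Proof.* We have
$$Hc\cdot x\cdot m\cdot r=H(c\cdot m)\cdot p=H(c\cdot m')\cdot p=Hc\cdot x\cdot m'\cdot r.$$
As $r$ is epic, $Hc\cdot x$ factors through $c$. For $X=\nu H$, finality gives a retraction of $c$, so $m=m'$. ∎

**Theorem 3.5.** *Every specification has at most one model in $\vartheta H$, and $\vartheta H$ is the final lfg coalgebra.*

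*Proof.* By Lemma 3.3 we may assume that $I$ is fp. Two models in $\vartheta H$ then have the form $\mathsf{in}_Y\cdot n$ and $\mathsf{in}_Y\cdot n'$ for an fg coalgebra $(Y,y)$. The morphisms $y\cdot n\cdot r$ and $Hn\cdot p$ are merged by $H\mathsf{in}_Y$, and likewise for $n'$. Since $P$ is fp and $H$ is finitary, we may pass to a later stage $Y$ in which $n$ and $n'$ are models. By Lemma 3.4 their coequalizer $c\colon Y\to Y'$ is a homomorphism of fg coalgebras. From $\mathsf{in}_Y=\mathsf{in}_{Y'}\cdot c$ we get $\mathsf{in}_Y\cdot n=\mathsf{in}_Y\cdot n'$.

In particular, $\mathsf{in}_Y$ is the only homomorphism from an fg coalgebra $Y$ to $\vartheta H$. So every colimit of fg coalgebras has exactly one homomorphism to $\vartheta H$. Finally, $\vartheta H$ is lfg by construction. ∎

**Theorem 3.6.** *The coalgebra $\vartheta H$ is a fixpoint of $H$.*

*Proof.* We show that $\mathcal C(K,\ell)$ is bijective for every fp object $K$.

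Write a given $f\colon K\to H\vartheta H$ as $H\mathsf{in}_Y\cdot f'$ for an fg coalgebra $(Y,y)$. The structure $H\mathsf{inr}\cdot[f',y]$ makes $K+Y$ an fg coalgebra and $\mathsf{inr}$ a homomorphism. Thus $\ell\cdot\mathsf{in}_{K+Y}\cdot\mathsf{inl}=H\mathsf{in}_Y\cdot f'=f$.

Now let $\ell\cdot g=\ell\cdot g'$ with $g,g'\colon K\to\vartheta H$. At a suitable stage we have $g=\mathsf{in}_Y\cdot n$, $g'=\mathsf{in}_Y\cdot n'$ and $y\cdot n=y\cdot n'$. If $c$ is the coequalizer of $n$ and $n'$, then $Hc\cdot y$ factors through $c$. So $c$ is a homomorphism of fg coalgebras, and $g=g'$. ∎

### 3.1 Iterative Algebras

An equation morphism $e\colon X\to HX+A$ has *fp parameters* if $e=(HX+h)\cdot e_0$ for some $e_0\colon X\to HX+K$ and $h\colon K\to A$ with $K$ fp. Call an algebra *weakly fg-iterative* if all such equation morphisms with $X$ fg have unique solutions. When $X$ is fp, every $e$ has fp parameters. So this notion lies between fg-iterativity and the iterativity of [2].

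For an object $X$ and a coalgebra $(Y,y)$, put
$$\kappa=[H\mathsf{inl},\,H\mathsf{inr}\cdot y]\colon HX+Y\to H(X+Y).$$

**Lemma 3.7.** *Let $X$ be fg, let $(Y,y)$ be an fg coalgebra, and let $e_0\colon X\to HX+Y$. Then $(HX+\mathsf{in}_Y)\cdot e_0$ has a unique solution in $\vartheta H$.*

*Proof.* Equip $X+Y$ with the structure $[\kappa\cdot e_0,\,H\mathsf{inr}\cdot y]$. A morphism $s$ is a solution iff $\ell\cdot s=H[s,\mathsf{in}_Y]\cdot\kappa\cdot e_0$, that is, iff $[s,\mathsf{in}_Y]$ is a homomorphism. By Theorem 3.5 there is exactly one homomorphism $X+Y\to\vartheta H$, and it restricts to $\mathsf{in}_Y$ on $Y$. ∎

**Theorem 3.8.** *The algebra $(\vartheta H,\ell^{-1})$ is the initial weakly fg-iterative algebra.*

*Proof.* Every $h\colon K\to\vartheta H$ with $K$ fp factors through some $\mathsf{in}_Y$. So $\vartheta H$ is weakly fg-iterative by Lemma 3.7.

Let $(A,\alpha)$ be weakly fg-iterative. For an fg coalgebra $(Y,y)$, the equation morphism $\mathsf{inl}\cdot y$ has fp parameters, with $K=0$. Hence there is a unique $u_Y\colon Y\to A$ with $u_Y=\alpha\cdot Hu_Y\cdot y$. By uniqueness the $u_Y$ form a cocone. A morphism $u\colon\vartheta H\to A$ is an algebra homomorphism iff $u=\alpha\cdot Hu\cdot\ell$, and this holds iff $u\cdot\mathsf{in}_Y=u_Y$ for all $Y$. Exactly one $u$ has this property. ∎

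### 3.2 The Finite Model Property

**Definition 3.9.** The functor $H$ has the *finite model property* if every specification that has a model has a model in an fg coalgebra.

The next proposition, applied to (strong epi, mono), covers the functors of [10, 11].

**Proposition 3.10.** *Let $(\mathcal E,\mathcal M)$ be a factorization system such that $\mathcal M$ consists of monos and $\mathcal E$-quotients of fg objects are fg. If $H$ maps the non-empty members of $\mathcal M$ into $\mathcal M$, then $H$ has the finite model property.*

*Proof.* Factor a model of $(r,p)$ in $(X,x)$ as $q\colon I\to Z$ in $\mathcal E$ followed by $m\colon Z\to X$ in $\mathcal M$. Then $Z$ is fg, and we need $z\colon Z\to HZ$ with $z\cdot q\cdot r=Hq\cdot p$. If $Z$ is strict initial, then $q\cdot r$ is invertible and $z$ exists. Otherwise $Hm\in\mathcal M$. Also $q\cdot r\in\mathcal E$, since $\mathcal E$ contains all strong epis. So $z$ is the diagonal of the square $(x\cdot m)\cdot(q\cdot r)=Hm\cdot(Hq\cdot p)$. ∎

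**Theorem 3.11.** *If $H$ has the finite model property, then (L1)–(L5) hold.*

*Proof.* We already have (L1) and (L2). Let $(Y,y)$ be an fg coalgebra, and choose $r\colon P\twoheadrightarrow Y$ with $P$ fp. Factor $y^\dagger=m\cdot q$ with $q\colon Y\twoheadrightarrow I$ and $m$ monic. The specification $(q\cdot r,\,Hq\cdot y\cdot r)$ has the model $m$, so it has a model $j$ in an fg coalgebra $Z$. Then $j\cdot q$ is a homomorphism $Y\to Z$. For $n_Y=\mathsf{in}_Z\cdot j$ we obtain
$$\mathsf{in}_Y=n_Y\cdot q\qquad\text{and}\qquad\iota\cdot n_Y=m .$$
In particular, $\iota\cdot n_Y$ and $n_Y$ are monic.

*(L3).* Any two morphisms from an fp object to $\vartheta H$ factor through a common $n_Y$. If $\iota$ merges them, they are therefore equal.

*(L4).* Let $f\colon S\to\vartheta H$ with $S$ fg, and choose $K\twoheadrightarrow S$ with $K$ fp. The composite $K\to\vartheta H$ factors through some mono $n_Y$. By diagonal fill-in so does $f$, and hence $f$ factors through $\mathsf{in}_Z$. Thus $\vartheta H$ is fg-covered.

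Let $(X,x)$ be fg-covered. For every $k\colon K\to X$ with $K$ fp, the morphism $x^\dagger\cdot k$ factors through some $y^\dagger=\iota\cdot\mathsf{in}_Y$. Since $X$ is the colimit of these $K$ and $\iota$ is monic, $x^\dagger=\iota\cdot h$ for a unique $h$. This $h$ is a homomorphism because $H\iota=\tau\cdot\iota\cdot\ell^{-1}$ is monic.

*(L5).* Let $e\colon X\to HX+\vartheta H$ with $X$ fg, and let $s$ be the unique solution of $(HX+\iota)\cdot e$ in $\nu H$. As $\iota$ is a monic algebra homomorphism, $s'$ solves $e$ iff $\iota\cdot s'=s$. So we only have to factor $s$ through $\iota$.

Choose $r\colon K\twoheadrightarrow X$ with $K$ fp. Then $e\cdot r=(HX+\mathsf{in}_Y)\cdot e_0$ for an fg coalgebra $(Y,y)$ and some $e_0\colon K\to HX+Y$. Choose $r'\colon K'\twoheadrightarrow Y$ with $K'$ fp, and consider the specification
$$\bigl(r+r',\ [\kappa\cdot e_0,\ H\mathsf{inr}\cdot y\cdot r']\bigr).$$
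It has the model $[s,y^\dagger]$ in $\nu H$, because $y^\dagger$ is a homomorphism and
$$\tau\cdot s\cdot r=[Hs,\tau\cdot y^\dagger]\cdot e_0=H[s,y^\dagger]\cdot\kappa\cdot e_0 .$$
So it has a model $j$ in an fg coalgebra $Z$. Lemma 3.4 gives $[s,y^\dagger]=\iota\cdot\mathsf{in}_Z\cdot j$, as required. Initiality follows from Theorem 3.8. ∎

## 4 Base Categories with Finite Witnesses

For morphisms $g,h$ with a common domain $P$, write $g\preceq h$ if $h=t\cdot g$ for some $t$. Call $g$ and $h$ *equivalent* if $g\preceq h\preceq g$. The wide pushout of a set of morphisms out of $P$, regarded as a morphism out of $P$, is their join in this preorder. If $P$ is fp, an *approximant* of $f\colon P\to X$ is a morphism $g\preceq f$ with an fp codomain. Up to isomorphism, the approximants of $f$ form a set.

**Definition 4.1.** The category $\mathcal C$ has *finite witnesses* if, for every fp object $P$ that is not subterminal, every join of morphisms $P\to K_i$ with all $K_i$ fp is equivalent to a morphism $P\to Z$ with $Z$ fg.

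In a variety, $P\to K_i$ describes an existentially quantified finite system of equations about the generators of $P$. The definition asks that any conjunction of such statements be expressible with finitely many quantified variables, though possibly infinitely many equations.

**Theorem 4.2.** *For an lfp category $\mathcal C$, the following are equivalent:*

- *(a) $\mathcal C$ has finite witnesses;*
- *(b) every finitary endofunctor of $\mathcal C$ has the finite model property;*
- *(c) every finitary endofunctor of $\mathcal C$ satisfies (L1)–(L5);*
- *(d) for every finitary endofunctor $H$ of $\mathcal C$, the coalgebra $\vartheta H$ is a subcoalgebra of $\nu H$.*

Theorem 3.11 gives (b)⇒(c), and (c)⇒(d) is trivial. We prove the other two implications in turn.

### 4.1 Sufficiency

**Proposition 4.3.** *Let $m$ be a model of $(r,p)$ in $(X,x)$. Suppose that $g\colon P\to Z$ is equivalent to the join of all approximants of $m\cdot r$. Then $(r,p)$ has a model in a coalgebra carried by $Z$.*

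*Proof.* The fp strong quotients of $P$ in Lemma 3.3 are approximants of $m\cdot r$. So $g$ factors uniquely through each of them, and we obtain $j\colon I\to Z$ with $j\cdot r=g$. It suffices to prove $g\preceq Hj\cdot p$, for this gives $z\colon Z\to HZ$ with $z\cdot j\cdot r=Hj\cdot p$. By the choice of $g$, we must show that $u\preceq Hj\cdot p$ for every approximant $u\colon P\to K$ of $m\cdot r$.

Write $m\cdot r=k\cdot u$, and take $r_1,q,p_1$ from Lemma 3.3. The object $X$ is the filtered colimit of the factorizations
$$m\cdot q=\bigl(P_1\xrightarrow{u'}K'\xrightarrow{k'}X\bigr)\qquad\text{with $K'$ fp}.$$
Since $H$ is finitary, at some stage we have $x\cdot k=Hk'\cdot v$ with $v\colon K\to HK'$. Then
$$Hk'\cdot v\cdot u=x\cdot m\cdot r=Hm\cdot p=Hk'\cdot Hu'\cdot p_1 .$$
Passing to a later stage, we may assume $v\cdot u=Hu'\cdot p_1$.

Now $u'\cdot r_1$ is also an approximant of $m\cdot r$. So there is $t\colon K'\to Z$ with $t\cdot u'\cdot r_1=g=j\cdot q\cdot r_1$, and hence $t\cdot u'=j\cdot q$. Therefore
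$$Ht\cdot v\cdot u=H(j\cdot q)\cdot p_1=Hj\cdot p .\qquad∎$$

*Proof of (a)⇒(b).* Let $(r,p)$ have a model. If $P$ is subterminal, then the strong epi $r$ is monic and thus invertible. In that case $\mathrm{id}_I$ is a model in $(I,p\cdot r^{-1})$. Otherwise Proposition 4.3 applies with $Z$ fg. ∎

### 4.2 Necessity

The following lemma, proved in the appendix, puts a failure of Definition 4.1 into a convenient form.

**Lemma 4.4.** *Suppose that $\mathcal C$ does not have finite witnesses. Then there are*

- *an fp object $R$,*
- *morphisms $t_n\colon R\to T_n$ with $T_n$ fp and $\mathrm{id}_R=t_0\preceq t_1\preceq\cdots$, and*
- *an $\omega$-chain $d_n\colon R\to D_n$ in $R/\mathcal C$, with all $D_n$ fg and with colimit $d_\infty\colon R\to D_\infty$,*

*such that:*

- *(i) the connecting morphism $D_0\to D_1$ merges two distinct morphisms $a,b\colon Q\to D_0$ with $Q$ fp;*
- *(ii) $t_n\preceq d_\infty$ for all $n$, but no $g$ with an fg codomain satisfies $t_n\preceq g\preceq d_\infty$ for all $n$;*
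- *(iii) $t_n\not\preceq d_n$ for $1\le n<\infty$;*
- *(iv) either $R$ is initial, or for every $n<\infty$ there is a morphism $D_n\to D_0$ in $\mathcal C$.*

Write $d_{n,k}\colon D_n\to D_k$, for $n\le k\le\infty$, for the connecting morphisms and colimit injections. The *level* of $c\colon R\to X$ is
$$\lambda(c)=\sup\{n\mid t_n\preceq c\}\in\mathbb N\cup\{\infty\}.$$
Clearly $\lambda(c)\le\lambda(f\cdot c)$. So we obtain an endofunctor
$$HX=\coprod_{c\colon R\to X}D_{\lambda(c)},\qquad Hf\cdot\sigma_c=\sigma_{f\cdot c}\cdot d_{\lambda(c),\lambda(f\cdot c)},$$
where $\sigma_c$ denotes the coproduct injection.

**Lemma 4.5.** *The functor $H$ is finitary. If $c\colon R\to X$ has finite level $n$, then $\sigma_c$ is monic, and $t_n\preceq\sigma_c\cdot d_n$ implies $t_n\preceq d_n$.*

This is also proved in the appendix. The point of the construction is that merging $a$ and $b$ forces a positive level, which no fg coalgebra can sustain.

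*Proof of (d)⇒(a).* Suppose that (a) fails, and take $H$ as above. By (iii) we have $\lambda(d_0)=0$, and by (ii) we have $\lambda(d_\infty)=\infty$. Thus $(D_0,\sigma_{d_0})$ and $(D_\infty,\sigma_{d_\infty})$ are coalgebras, and $d_{0,\infty}$ is a homomorphism between them. It merges $a$ and $b$, so
$$\iota\cdot\mathsf{in}_{D_0}\cdot a=\iota\cdot\mathsf{in}_{D_0}\cdot b .$$
We show that no homomorphism $f$ from $D_0$ to an fg coalgebra $(W,w)$ merges $a$ and $b$. Since $Q$ is fp, it follows that $\mathsf{in}_{D_0}\cdot a\ne\mathsf{in}_{D_0}\cdot b$, so $\iota$ is not monic.

Put $c=f\cdot d_0$ and $n=\lambda(c)$. As $f$ is a homomorphism, $w\cdot f=\sigma_c\cdot d_{0,n}$. Hence $c\preceq\sigma_c\cdot d_n$.

Suppose that $n=\infty$. The morphism $HW\to D_\infty$ with components $d_{\lambda(c'),\infty}$ shows that $\sigma_c\cdot d_\infty\preceq d_\infty$. So $t_k\preceq c\preceq d_\infty$ for all $k$, contrary to (ii).

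Suppose that $1\le n<\infty$. Then $t_n\preceq c\preceq\sigma_c\cdot d_n$. Lemma 4.5 gives $t_n\preceq d_n$, contrary to (iii).

Therefore $n=0$, and $w\cdot f=\sigma_c$ is monic by Lemma 4.5. Thus $f\cdot a\neq f\cdot b$. ∎

### 4.3 Relation to the Rational Fixpoint

Call an object $X$ *Mittag-Leffler* if every morphism from an fp object to $X$ has a greatest approximant. For modules this is the notion of [13]. It is known that $\varrho H$ is a subcoalgebra of $\nu H$ when fg objects are fp and $H$ preserves non-empty monos [6, 11]. The following criterion needs neither assumption.

**Corollary 4.6.** *If $\nu H$ is Mittag-Leffler, then $\varrho H\cong\vartheta H$ and (L1)–(L5) hold.*

*Proof.* A specification with a model has one in $\nu H$. By Proposition 4.3 it then has a model in an fp coalgebra, so Theorem 3.11 applies. In particular, every fg coalgebra has a homomorphism into an fp coalgebra. Thus the fp coalgebras are cofinal among the fg ones, and the two colimits agree. ∎

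## 5 Instances and Counterexamples

### 5.1 Functors Not Preserving Monomorphisms

An lfp category is *strictly lfp* [1] if for every $f\colon P\to V$ with $P$ fp there are $u\colon V\to K$ and $u'\colon K\to V$ with $K$ fp and $u'\cdot u\cdot f=f$. Then $f$ is equivalent to $u\cdot f$, so the category has finite witnesses. By [1], examples include $S$-sorted sets for finite $S$ and actions of a finite group. On these categories, (L1)–(L5) hold for all finitary functors.

This goes beyond [11] already for two sorts. Let $H(A,B)$ be $(2,B)$ if $B=\emptyset$ and $(1,B)$ otherwise. This functor does not preserve the non-empty mono $(1,\emptyset)\to(1,1)$.

On posets, Proposition 3.10 applies to surjections and order embeddings. So (L1)–(L5) hold for every finitary functor preserving order embeddings. One example is the functor of finitely generated down-sets. It does not preserve the mono from the two-element antichain to the two-element chain.

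### 5.2 Modules

**Corollary 5.1.** *Let $\Lambda$ be a left Noetherian ring. Then $\varrho H$ is a subcoalgebra of $\nu H$ for every finitary endofunctor $H$ on left $\Lambda$-modules iff $\Lambda$ is left pure semisimple. For an Artin algebra, this holds iff $\Lambda$ has finite representation type.*

*Proof.* Here fg modules are fp, so $\varrho H=\vartheta H$. The only subterminal module is $0$, and all morphisms out of it are equivalent.

If the category has finite witnesses, the join of the approximants of any $f$ is equivalent to an approximant, which is then the greatest one. Conversely, if a join of morphisms with fp codomains has a greatest approximant, it is equivalent to that approximant. So the category has finite witnesses iff all modules are Mittag-Leffler.

By Azumaya and Facchini [5], all left modules are Mittag-Leffler iff the ring is left pure semisimple. For Artin algebras the latter is equivalent to finite representation type, by Auslander [4]. Now apply Theorem 4.2. ∎

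### 5.3 Categories without Finite Witnesses

We begin with a direct counterexample to (L3). On $\mathbb N$-sorted sets, put $(HX)_n=X_{n+1}$ for $n\ge1$. Let $(HX)_0$ be $2$ if $X_1=\emptyset$ and $1$ otherwise. An fg coalgebra has only finitely many inhabited sorts, so all its positive sorts are empty. Thus $\vartheta H=(2,\emptyset,\emptyset,\dots)$. However, $H1\cong1$, so $\nu H=1$.

For other categories we use a simple test. Let $P$ be fp and not subterminal, and let $g_n$ be approximants of $f\colon P\to X$. If their join is equivalent to some $P\to Z$ with $Z$ fg, take the image $S$ of a morphism $Z\to X$ under $P$. Then $f$ corestricts to $f'\colon P\to S$, with $S$ fg and $g_n\preceq f'$ for all $n$. In each of the following cases there is no such subobject $S$, so some finitary functor violates (L3).

- **Groups, abelian groups, monoids and commutative monoids.** Let $P$ be free on one generator, let $g_n\colon P\to P$ be multiplication by $2^n$, and let $f$ send the generator to $1\in\mathbb Z[1/2]$. Then $S$ would contain every $2^{-n}$.
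- **Graphs.** Take the inclusions of the complete loop-free graph $K_2$ into $K_{n+2}$ and into $K_\omega$. Then $S$ would contain cliques of every size.
- **Posets.** Start with the fence $x_0<x_1>x_2<x_3>\cdots$. For each residue $\rho$ modulo $4$, add two new elements below, and two above, all $x_i$ with $i\equiv\rho$. Let $X$ be the generated poset, and let $P$ consist of $x_0$ and the sixteen new elements. Let $g_n$ be the inclusion of $P$ into $P\cup\{x_1,\dots,x_n\}$. The elements above both lower and below both upper elements added for $\rho$ are exactly the $x_i$ with $i\equiv\rho$. So a monotone map $P\cup\{x_1,\dots,x_n\}\to X$ fixing $P$ preserves residues, and by induction it fixes each $x_i$. Then $S$ would contain every $x_i$.

### 5.4 An Equation without a Solution

**Proposition 5.2.** *There is a finitary functor $H$ on an lfp category such that $\vartheta H$ is neither fg-iterative nor fg-covered.*

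*Proof.* Let $M=\{u,v\}^*$, and let $\mathcal C$ be the product of the category of left $M$-sets with the lattice $\mathcal P(\mathbb N)$. An object $(A,J)$ is fg iff $A$ is finitely generated and $J$ is finite.

Let $O_J$ be the quotient of the $M$-set $M$ by the relations $vu^n=u^n$ for $n\in J$. No relation $vu^n=u^n$ with $n\notin J$ holds in $O_J$. To see this, map $O_J$ to $\mathbb N\cup\{\bot\}$ by $w\mapsto w\cdot0$. Here $u$ acts as the successor, $v$ fixes the members of $J$ and sends the other numbers to $\bot$, and $\bot$ is fixed. Counting the letters $u$ identifies $O_{\mathbb N}$ with $\mathbb N$, on which $v$ acts trivially.

The functor
$$H(A,J)=(O_J+A\times A,\ J)$$
is finitary. We have $\vartheta H=(T,\mathbb N)$ with $\ell\colon T\cong\mathbb N+T\times T$. Put $o=\ell^{-1}\cdot\mathsf{inl}\colon\mathbb N\to T$. Let $A=\{x_n,y_n\mid n\in\mathbb N\}$ consist of two copies of $O_{\mathbb N}$. On the fg object $X=(A,\emptyset)$ define $e\colon X\to HX+\vartheta H$ by
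$$e(x_n)=(y_n,x_{n+1})\in A\times A,\qquad e(y_n)=o(n)\in T .$$

Suppose that $s$ solves $e$. Let $F$ be the free $M$-set on $x,y$, and make $(F,\emptyset)$ a coalgebra by $wx\mapsto(wy,wux)$ and $wy\mapsto w\in O_\emptyset$. Let $\pi\colon F\to A$ send $x$ to $x_0$ and $y$ to $y_0$. Then $s\cdot\pi$ is a homomorphism to $\vartheta H$, so it is the colimit injection by Theorem 3.5.

This injection merges $x$ and $vx$. Hence so does some homomorphism $f$ into an fg coalgebra $(B,J)$. Applying the structure of $B$ repeatedly gives $f(u^nx)=f(vu^nx)$ and $f(u^ny)=f(vu^ny)$ for all $n$. So $u^n=vu^n$ holds in $O_J$ for all $n$, although $J$ is finite. Thus $e$ has no solution.

If $\vartheta H$ were fg-covered, then $o\colon(\mathbb N,\emptyset)\to\vartheta H$ would factor through some $\mathsf{in}_Y$. Lemma 3.7 would then give a solution of $e$. ∎

## 6 Conclusions and Future Work

Of the five properties of the LFF, (L1) and (L2) hold for every finitary functor, as does (L5) once parameters are required to be finitely presentable. Each of (L3), (L4) and (L5) fails in general. All five hold for all finitary endofunctors exactly when the base category has finite witnesses.

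For an individual functor we have shown only that the finite model property is sufficient. It would be useful to decide it for specific families, such as functors built from tensor products over rings that are not pure semisimple. Another question is which varieties, beyond categories of modules, have finite witnesses.

## References

1. Adámek, J., Milius, S., Sousa, L., Wißmann, T.: On finitary functors. Theory Appl. Categ. 34 (2019). arXiv:1902.05788
2. Adámek, J., Milius, S., Velebil, J.: Iterative algebras at work. Math. Structures Comput. Sci. 16 (2006)
3. Adámek, J., Rosický, J.: Locally Presentable and Accessible Categories. Cambridge University Press (1994)
4. Auslander, M.: Large modules over Artin algebras. In: Algebra, Topology, and Category Theory. Academic Press (1976)
5. Azumaya, G., Facchini, A.: Rings of pure global dimension zero and Mittag-Leffler modules. J. Pure Appl. Algebra 62, 109–122 (1989)
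6. Bonsangue, M., Milius, S., Silva, A.: Sound and complete axiomatizations of coalgebraic language equivalence. ACM Trans. Comput. Log. 14 (2013)
7. Milius, S.: Completely iterative algebras and completely iterative monads. Inform. and Comput. 196 (2005)
8. Milius, S.: Proper functors and fixed points for finite behaviour. Log. Methods Comput. Sci. 14(3:22) (2018)
9. Milius, S., Adámek, J., Urbat, H.: On the behaviour of coalgebras with side effects and algebras with effectful iteration. arXiv:1911.06346
10. Milius, S., Pattinson, D., Wißmann, T.: A new foundation for finitary corecursion: the locally finite fixpoint and its properties. FoSSaCS (2016). arXiv:1601.01532
11. Milius, S., Pattinson, D., Wißmann, T.: A new foundation for finitary corecursion and iterative algebras. Inform. and Comput. 271 (2020). arXiv:1802.08070
12. Prest, M.: Purity, Spectra and Localisation. Cambridge University Press (2009)
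13. Raynaud, M., Gruson, L.: Critères de platitude et de projectivité. Invent. Math. 13 (1971)
14. Urbat, H.: Finite behaviours and finitary corecursion. CALCO 2017, LIPIcs 72, 24:1–24:16

## A Omitted Proofs

### Proof of Lemma 3.3

The fp strong quotients $P\twoheadrightarrow P_i$ through which $r$ factors include $\mathrm{id}_P$ and are closed under pushouts over $P$. So they form a directed diagram. Let $h\colon P_\infty\to I$ be the morphism induced on its colimit. It is a strong epi, because $r$ factors through it.

Suppose that $h$ merges two morphisms from an fp object. They factor through a common $P_i$ as $f,f'$, and $P_i\to I$ merges $f$ and $f'$. The coequalizer of $f$ and $f'$ therefore belongs to the diagram, so the two given morphisms are equal. Thus $h$ is monic, and hence invertible.

The last claim follows since $P$ is fp and $H$ preserves this colimit. ∎

### Proof of Lemma 4.4

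Fix an fp object $P$ that is not subterminal and a family $g_i\colon P\to K_i$ ($i\in J$) violating Definition 4.1. For $F\subseteq J$, let $v_F\colon P\to V_F$ be the wide pushout of the $g_i$ with $i\in F$.

**Step 1: reduction to a countable family.** For finite $F$, let $W_F$ be the image of $V_F\to V_J$, with the induced morphism $w_F\colon P\to W_F$. The object $W_F$ is fg and $w_F\preceq v_J$, so $v_J\not\preceq w_F$. Choose $i(F)\in J$ with $g_{i(F)}\not\preceq w_F$. There is a countable set $J_0\subseteq J$ that contains $i(F)$ for every finite $F\subseteq J_0$.

Suppose that $v_{J_0}$ is equivalent to $g\colon P\to Z$ with $Z$ fg. Take a morphism $Z\to V_{J_0}$ under $P$ and a strong epi $K\twoheadrightarrow Z$ with $K$ fp. The composite $K\to V_{J_0}$ factors through $V_F$ for some finite $F\subseteq J_0$. By diagonal fill-in, $Z\to V_J$ factors through the subobject $W_F$. This factorization is under $P$, since $W_F\to V_J$ is monic. So $g_{i(F)}\preceq g\preceq w_F$, a contradiction.

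The set $J_0$ is infinite, because finite joins have fp codomains. Enumerate it, and let $v_n\colon P\to V_n$ be the join of its first $n$ members, with $v_0=\mathrm{id}_P$. These form a chain with fp codomains, whose colimit $v_\infty\colon P\to V_\infty$ is their join. We have shown:

$$v_\infty\text{ is not equivalent to any morphism with an fg codomain.}\tag{$*$}$$

**Step 2: an auxiliary chain.** We construct $R$, the $t_n$, and a chain $e_n\colon R\to E_n$ with fg codomains. These will satisfy (ii) and (iv) with $E$ in place of $D$, and $E_0$ will not be subterminal. Let $S=\coprod_{n<\omega}V_n$, formed in $\mathcal C$.

*Case 1: no fg object $U$ admits morphisms $S\to U$ and $U\to S$.* Put $R=0$ and $E_n=V_0+\dots+V_n$. Let $T_0=0$ and $T_n=E_n$ for $n\geq1$. Then $E_\infty=S$, and (ii) is the case hypothesis. Condition (iv) holds because $R$ is initial, and $E_0=P$ is not subterminal.

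*Case 2: such an object $U$ exists.* Put $R=P$, $t_n=v_n$, $E_n=V_n+U$ and $e_n=\mathsf{inl}\cdot v_n$. Then $E_\infty=V_\infty+U$. The morphism $U\to S\to V_\infty$ shows that $e_\infty$ is equivalent to $v_\infty$. So (ii) follows from $(*)$.

The morphism $V_n\to S\to U$ gives a retraction of $\mathsf{inr}\colon U\to E_n$. In particular, there are morphisms $E_n\to U\to E_k$ for all finite $n,k$. If every $E_n$ were subterminal, all these split monos $\mathsf{inr}$ would be invertible. Then $E_\infty\cong U$ would be fg, contrary to $(*)$. So some $E_k$ is not subterminal. We discard the earlier members of the chain $(E_n)$ and renumber.

**Step 3: conditions (i) and (iii).** Choose distinct $a_0,b_0\colon Q\to E_0$ with $Q$ fp. Put
$$D_0=E_0+Q,\qquad d_0=\mathsf{inl}\cdot e_0,\qquad D_{n+1}=E_n,\qquad d_{n+1}=e_n,$$
with first connecting morphism $[\mathrm{id},a_0]\colon D_0\to D_1$. This morphism merges $a=\mathsf{inl}\cdot a_0$ and $b=\mathsf{inr}$. The two are distinct, since $[\mathrm{id},b_0]$ separates them. So (i) holds, and (ii) and (iv) are inherited from Step 2.

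Apply (ii) to $g=d_n$. It gives $k_n$ with $t_{k_n}\not\preceq d_n$. As the $t_k$ increase, we may take $0<k_1<k_2<\cdots$. Replacing $t_n$ by $t_{k_n}$ for $n\ge1$ yields (iii) and preserves (ii). ∎

### Proof of Lemma 4.5

Let $X$ be a directed colimit of objects $X_i$, with injections $k_i$. Consider the pairs $(i,c)$ with $c\colon R\to X_i$. Put $(i,c)\le(i',c')$ if $i\le i'$ and the connecting morphism takes $c$ to $c'$. Then $\operatorname{colim}_iHX_i$ is the colimit of the objects $D_{\lambda(c)}$ over this poset.

Since $R$ is fp, the connected components of the poset are directed and correspond bijectively to the morphisms $\bar c\colon R\to X$. On the component of $\bar c$, the level is monotone and bounded by $\lambda(\bar c)$. Its supremum there is $\lambda(\bar c)$. Indeed, if $\bar c=h\cdot t_n$, then $h=k_i\cdot h'$ for some $i$, because $T_n$ is fp. The pair $(i,h'\cdot t_n)$ lies in the component and has level at least $n$.

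So the colimit over this component is $D_{\lambda(\bar c)}$, and the whole colimit is $HX$. Thus $H$ is finitary.

Now let $c\colon R\to X$ have finite level $n$. The object $HX$ is the colimit of the chain
$$H_kX=\coprod_{c'\colon R\to X}D_{\min(\lambda(c'),k)}\qquad(n\le k<\infty).$$
In each $H_kX$ the injection $\sigma^k_c$ of the summand $D_n$ indexed by $c$ is a split mono. Indeed, by (iv), either this is the only summand, or every summand has a morphism to $D_0$ and hence to $D_n$.

If $\sigma_c$ merges two morphisms with an fp domain, then so does some $\sigma_c^k$, and they are equal. So $\sigma_c$ is monic.

Finally, let $t_n\preceq\sigma_c\cdot d_n$. Since $T_n$ and $R$ are fp, we have $t_n\preceq\sigma^k_c\cdot d_n$ for some $k$. Composing with a retraction of $\sigma_c^k$ gives $t_n\preceq d_n$. ∎
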